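\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\im}{\operatorname{Im}}

\title[Connected Spectra of Local Toeplitz Operators]{Connected Spectra of Local Toeplitz\\ Operators on the Hardy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toeplitz operator, local spectrum, support set, Hardy space}
\subjclass{Primary 47B35; Secondary 47A10, 46J15}

\begin{document}

\begin{abstract}
We consider Toeplitz operators on $H^p$, $1<p<\infty$, modulo an ideal of the Toeplitz algebra. We determine the ideals, and the closed subsets of $M(L^\infty)$, for which all these operators have connected spectrum. This proves Douglas's conjecture that the spectrum of a local Toeplitz operator is connected. We also prove that every bounded Toeplitz operator on $\ell^p$ has connected spectrum and connected essential spectrum.
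\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the open unit disk and fix $1<p<\infty$. The spaces $L^p$ are formed with normalized Lebesgue measure on $\partial\DD$, and $P$ is the Riesz projection of $L^p$ onto the Hardy space $H^p$. Its norm is denoted by $c_p$. A function $f\in L^\infty$ defines the Toeplitz operator
$$T_fh=P(fh),\qquad h\in H^p.$$
The Toeplitz algebra $\cT$ is the closed algebra generated by these operators.

The spectrum of $T_f$ can be much larger than the essential range of $f$. Halmos asked whether it is always connected. Widom answered this for $p=2$ in \cite{W1} and for all $p$ in \cite{W2}.

\begin{thm}\label{W}
For every $f\in L^\infty$, the spectrum of $T_f$ on $H^p$ is connected.
\end{thm}

Douglas \cite[Chapter 7]{D1} showed that connectedness survives when the compact operators are factored out.

\begin{thm}\label{D}
For every $f\in L^\infty$, the essential spectrum of $T_f$ on $H^2$ is connected.
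\end{thm}

Fredholm theory leads to much larger ideals. Let $X$ be the maximal ideal space of $L^\infty$, so that $L^\infty=C(X)$. For a nonempty closed set $F\subset X$, let $\cI_F$ be the closed two-sided ideal of $\cT$ generated by
$$\{T_g: g|_F=0\}.$$
The coset $T_f+\cI_F\in\cT/\cI_F$ is the \emph{local Toeplitz operator} at $F$. The usual choices of $F$ are the fibers of $X$ over the points of $\partial\DD$ and the level sets of the algebra
$$QC=(H^\infty+C)\cap\overline{(H^\infty+C)}.$$
Here $C=C(\partial\DD)$, and the bar means complex conjugation. For either choice, $T_f$ is Fredholm on $H^2$ exactly when all its local operators are invertible. Douglas studied these operators in \cite{D2} and proposed the following in \cite{D3}, for $p=2$.

\begin{conj}
The spectrum of a local Toeplitz operator at a $QC$ level set is connected.
\end{conj}

Local spectra have been computed for special classes of symbols, such as the piecewise continuous and piecewise quasicontinuous functions (see \cite{S}, \cite{BS}). To our knowledge the conjecture has remained open for general symbols. The proofs of Theorems \ref{W} and \ref{D} follow the function $T_{f-\lambda}^{-1}1$ as $\lambda$ moves, and an inverse in $\cT/\cI_F$ does not supply such a function.

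Our main theorem decides the question for every closed set and every $p$. Let $A_F$ be the closure of $H^\infty|_F$ in $C(F)$. Let $\widehat F$ be the set of points of $M(H^\infty)$ whose representing measures are supported in $F$ (see Section 2).

\begin{thm}\label{M}
For a nonempty closed set $F\subset X$, the following are equivalent:
\begin{enumerate}
\item $T_f+\cI_F$ has connected spectrum for every $f\in L^\infty$.
\item The only idempotents in $A_F$ are $0$ and $1$.
\item $\widehat F$ is connected.
\end{enumerate}
These conditions hold if $F$ is a fiber over a point of $\partial\DD$, a $QC$ level set, a maximal antisymmetric set for $H^\infty+C$, or a support set. In particular, Douglas's conjecture is true.
\end{thm}

There is also an algebraic form of the result, valid for arbitrary ideals.

\begin{thm}\label{M2}
Let $\cI$ be a proper closed two-sided ideal of $\cT$. Then $T_f+\cI$ has connected spectrum for every $f\in L^\infty$ if and only if the only central idempotents in $\cT/\cI$ are $0$ and $1$.
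\end{thm}

One step of our proof draws on the method used by Chu \cite{C} for compact products of Hankel and Toeplitz operators, which builds on \cite{GoZ} and \cite{GuZ}. There an operator is multiplied on both sides by Toeplitz operators with M\"obius symbols $\phi_z$. The error has finite rank, and its limit as $z$ tends to a point of $M(H^\infty)$ gives a condition on a support set. In Section 3 we show, using outer functions, that a splitting of the spectrum must come from a characteristic function. In Sections 4 and 5 we use the rank one identity for $\phi_z$ and the passage to support sets to find out which characteristic functions can occur.

B\"ottcher and Silbermann \cite[Chapter 2]{BS} ask whether Theorems \ref{W} and \ref{D} hold for Toeplitz matrices on $\ell^p$. In Section \ref{sec} we show that they do, using the rank one commutator with the shift.

\section{Preliminaries}

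A bounded linear map $\tau$ from $L^\infty$ into a Banach algebra $\cB$ with identity will be called a \emph{Toeplitz map} if $\tau(1)=1$ and
$$\tau(fh)=\tau(f)\tau(h),\qquad \tau(\bar hf)=\tau(\bar h)\tau(f)$$
for all $f\in L^\infty$ and $h\in H^\infty$. The map $f\mapsto T_f$ is one. So is its composition with any continuous unital homomorphism of $\cT$.

\begin{lem}\label{out}
Let $\tau$ be a Toeplitz map. Suppose $v>0$ and $v,1/v\in L^\infty$, and let $h$ be an outer function with $|h|^2=v$. Then $\tau(h)^{-1}=\tau(1/h)$, $\tau(\bar h)^{-1}=\tau(1/\bar h)$, and
$$\tau(vf)=\tau(\bar h)\tau(f)\tau(h),\qquad f\in L^\infty.$$
Hence $\tau(vf)$ is invertible if and only if $\tau(f)$ is, and in that case
$$\|\tau(vf)^{-1}\|\le\|\tau\|^2\,\|1/v\|_\infty\,\|\tau(f)^{-1}\|.$$
\end{lem}
\begin{proof}
Both $h$ and $1/h$ belong to $H^\infty$, so this follows from the definition.
\end{proof}

Put $\langle x,y\rangle=\int x\bar y$ and $(x\otimes y)g=\langle g,y\rangle x$. For $z\in\DD$, set
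$$k_z(w)=\frac{\sqrt{1-|z|^2}}{1-\bar zw},\qquad \phi_z(w)=\frac{z-w}{1-\bar zw}.$$

\begin{lem}\label{ID}
For $z\in\DD$ and $f_1,\dots,f_n\in L^\infty$,
\begin{enumerate}
\item $I-T_{\phi_z}T_{\bar\phi_z}=k_z\otimes k_z$,
\item $\langle T_{f_1}\cdots T_{f_n}k_z,k_z\rangle=\langle T_{f_1\circ\phi_z}\cdots T_{f_n\circ\phi_z}1,1\rangle$.
\end{enumerate}
\end{lem}

Both identities are standard. The first is in \cite[Lemma 2.1]{C} for $p=2$, and it extends to $H^p$ because the polynomials are dense. The second does not involve $p$. It holds because the self-adjoint unitary $g\mapsto(g\circ\phi_z)k_z$ of $H^2$ sends $1$ to $k_z$ and intertwines $T_f$ with $T_{f\circ\phi_z}$.

For the next facts we refer to \cite{Gam} and \cite{Gar}. The maximal ideal space of a commutative Banach algebra $A$ is written $M(A)$. Shilov's idempotent theorem says that the characteristic function of any open and closed subset of $M(A)$ is the Gelfand transform of an idempotent of $A$.

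Both $\DD$ and $X$ are subsets of $M(H^\infty)$, and $\DD$ is dense by the Corona Theorem. Each $m\in M(H^\infty)$ has a unique representing probability measure $\mu_m$ on $X$. For $f\in L^\infty$, the function
$$\hat f(m)=\int_Xf\,d\mu_m$$
is continuous on $M(H^\infty)$. It is the Poisson integral of $f$ on $\DD$, and it equals $f$ on $X$. The characters of $H^\infty+C$ are the maps $f\mapsto\hat f(m)$ with $m\notin\DD$. The closed supports of the corresponding measures $\mu_m$ are the \emph{support sets}.

For a nonempty closed $F\subset X$, the set
$$\widehat F=\{m\in M(H^\infty):\operatorname{supp}\mu_m\subset F\}$$
contains $F$. By the Hahn--Banach theorem and the uniqueness of $\mu_m$, we have $m\in\widehat F$ if and only if $|m(h)|\le\sup_F|h|$ for all $h\in H^\infty$. Therefore
\begin{equation}\label{hull}
\widehat F=M(A_F).
\end{equation}

Finally, a \emph{contour} is a positively oriented, piecewise smooth Jordan curve. Every disconnected compact plane set is separated by a contour that does not meet it. If a contour $\Gamma$ misses the spectrum of $A\in\cB$, the Riesz idempotent
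$$e_\Gamma(A)=\frac1{2\pi i}\int_\Gamma(\lambda-A)^{-1}d\lambda$$
is $0$ exactly when there is no spectrum inside $\Gamma$. It is $1$ exactly when there is none outside. So $A$ has connected spectrum if and only if every $e_\Gamma(A)$ is $0$ or $1$.

The exterior of a contour is treated by inversion. Let $G$ be the interior of $\Gamma$ and fix $\lambda_*\in G$. The map $\zeta=1/(\lambda-\lambda_*)$ takes the exterior of $\Gamma$, including $\infty$, onto the interior $G^*$ of a contour, and
\begin{equation}\label{inv}
f-\lambda=-\zeta^{-1}\bigl(1-\zeta(f-\lambda_*)\bigr).
\end{equation}
If the essential range of $f$ lies in $G$, then $1-\zeta(f-\lambda_*)$ is invertible in $L^\infty$ for all $\zeta\in\overline{G^*}$.

\section{Proof of Theorem \ref{M2}}

Let $\tau:L^\infty\to\cB$ be any Toeplitz map, and let $L^\infty_\RR$ be the space of real functions in $L^\infty$. For $a\in L^\infty$, consider the open set
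$$\Omega(a)=\{\theta\in L^\infty_\RR:\tau(ae^{i\theta})\text{ is invertible}\}.$$
By Lemma \ref{out}, an element $\tau(ae^\ell)$ with $\ell\in L^\infty$ is invertible if and only if $\im\ell\in\Omega(a)$. Thus $\ell\mapsto\tau(ae^\ell)^{-1}$ is holomorphic on a tube. The next lemma is an instance of the principle behind Bochner's tube theorem \cite{B}. We prove it directly.

\begin{lem}\label{conv}
Every connected component of $\Omega(a)$ is convex.
\end{lem}
\begin{proof}
Suppose first that a segment $[\theta_0,\theta_1]$ lies in $\Omega(a)$. Put $\psi=\theta_1-\theta_0$ and $M=\|\psi\|_\infty$. By Lemma \ref{out},
$$R(\zeta)=\tau(ae^{i\theta_0+i\zeta\psi})^{-1}$$
exists on the strip $0\le\operatorname{Re}\zeta\le1$. It is holomorphic near the strip, and
$$\|R(t+iy)\|\le\|\tau\|^2e^{M|y|}\|R(t)\|.$$
Hence $e^{\zeta^2}R(\zeta)$ tends to $0$ at infinity in the strip. The maximum principle gives
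\begin{equation}\label{3l}
\|R(t)\|\le\|\tau\|^2e^{1+M^2/4}\max\{\|R(0)\|,\|R(1)\|\},\qquad0\le t\le1.
\end{equation}

Two points in one component of $\Omega(a)$ are joined by a path $\theta_s$, $0\le s\le1$, in $\Omega(a)$. Let
$$J=\{s:[\theta_0,\theta_s]\subset\Omega(a)\}.$$
This set contains $0$, and it is open in $[0,1]$ because segments are compact. The quantities $\|\theta_s-\theta_0\|_\infty$ and $\|\tau(ae^{i\theta_s})^{-1}\|$ are bounded on $[0,1]$. So \eqref{3l} gives one bound for the inverses on all the segments $[\theta_0,\theta_s]$ with $s\in J$. A limit of invertible elements with bounded inverses is invertible. Hence $J$ is closed, and $1\in J$.
\end{proof}

Convexity gives a maximum principle for invertibility.

\begin{lem}\label{max}
Let $\Gamma$ be a contour with interior $G$. Let $\lambda\mapsto b_\lambda$ be holomorphic near $\overline G$, with values in the invertible elements of $L^\infty$. If $\tau(b_\lambda)$ is invertible for $\lambda\in\Gamma$, then it is invertible for $\lambda\in G$.
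\end{lem}
\begin{proof}
Fix $\lambda_0\in\Gamma$. On a simply connected neighborhood of $\overline G$, let $\ell_\lambda$ be the primitive of $b'_\lambda/b_\lambda$ that vanishes at $\lambda_0$. Then $b_\lambda=b_{\lambda_0}e^{\ell_\lambda}$. Put $\theta_\lambda=\im\ell_\lambda$. The connected set $\{\theta_\lambda:\lambda\in\Gamma\}$ lies in one component $V$ of $\Omega(b_{\lambda_0})$. This component is open, and it is convex by Lemma \ref{conv}.

Suppose $\theta_\mu\notin V$ for some $\mu\in G$. By the Hahn--Banach theorem there is a continuous real functional $L$ on $L^\infty_\RR$ with $L(\theta)<L(\theta_\mu)$ for all $\theta\in V$. But $L(\theta_\lambda)$ is harmonic in $\lambda$, so this contradicts the maximum principle. Thus $\theta_\mu\in V$, and $\tau(b_\mu)$ is invertible.
\end{proof}

For a measurable set $E\subset\partial\DD$ with characteristic function $\chi_E$, put
$$\omega_\zeta=1-\chi_E+\zeta\chi_E.$$

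\begin{lem}\label{red}
Let $a\in L^\infty$, and suppose that $\tau(a\omega_\zeta)$ is invertible whenever $|\zeta|=1$. Then $\tau(\chi_E)=\tau(a\chi_E)\tau(a)^{-1}$, and
\begin{equation}\label{cen}
\tau(\chi_E)\tau(g)=\tau(\chi_Eg)=\tau(g)\tau(\chi_E),\qquad g\in L^\infty.
\end{equation}
\end{lem}
\begin{proof}
For $r>0$, let $h_r$ be outer with $|h_r|^2=\omega_r$. Since $\omega_{r\zeta}=\omega_r\omega_\zeta$, Lemma \ref{out} shows that
$$W(\zeta)=\tau(a\omega_\zeta)^{-1}\tau(g\omega_\zeta)$$
is defined and holomorphic for all $\zeta\ne0$, and that
$$W(r\zeta)=\tau(1/h_r)\,W(\zeta)\,\tau(h_r).$$
We have $\|h_r\|_\infty\|1/h_r\|_\infty\le\max\{r,1/r\}^{1/2}$. Therefore
$$\|W(\zeta)\|\le\text{const}\cdot\max\{|\zeta|,1/|\zeta|\}^{1/2}.$$
By Cauchy's estimates, only the constant term of the Laurent series of $W$ can be nonzero. So $W(\zeta)=W(1)$, that is,
$$\tau(g\omega_\zeta)=\tau(a\omega_\zeta)\tau(a)^{-1}\tau(g).$$
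Comparing the coefficients of $\zeta$, we find
$$\tau(g\chi_E)=\tau(a\chi_E)\tau(a)^{-1}\tau(g).$$
The choice $g=1$ gives the formula for $\tau(\chi_E)$, and the first equality in \eqref{cen} follows. For the second, repeat the argument with $\tau(g\omega_\zeta)\tau(a\omega_\zeta)^{-1}$. This function is conjugated by $\tau(\bar h_r)$ when $\zeta$ is replaced by $r\zeta$.
\end{proof}

A form of the Hartman--Wintner spectral inclusion theorem follows.

\begin{lem}\label{inc}
Suppose $\tau(a)$ is invertible. If $\varepsilon>0$ is small enough and $E=\{|a|<\varepsilon\}$, then $\tau(\chi_Eg)=0$ for all $g\in L^\infty$.
\end{lem}
\begin{proof}
Let $b=(1-\chi_E)a$. Since $\|a-b\|_\infty\le\varepsilon$, the element $\tau(b)$ is invertible for small $\varepsilon$. Now $b\omega_\zeta=b$ and $b\chi_E=0$, so Lemma \ref{red} applied to $b$ gives the claim.
\end{proof}

These lemmas determine the Riesz idempotents completely.

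\begin{thm}\label{R}
Let $\tau$ be a Toeplitz map and $f\in L^\infty$. Let $\Gamma$ be a contour, with interior $G$, that misses the spectrum of $\tau(f)$. Then $E=\{f\in G\}$ satisfies \eqref{cen}, and
$$e_\Gamma(\tau(f))=\tau(\chi_E).$$
\end{thm}
\begin{proof}
Fix $c\notin\overline G$ and $\lambda_*\in G$. Apply Lemma \ref{inc} to $f-\lambda$ for each $\lambda\in\Gamma$, and cover $\Gamma$ by finitely many of the resulting disks. Let $Z$ be the set where $f$ lies in the union of these disks. Then $\tau(\chi_Zg)=0$ for all $g$. Redefining $f$ to be $c$ on $Z$ changes neither $\tau(f)$ nor any $\tau(\chi_Eg)$. So we may assume that the essential range of $f$ misses $\Gamma$.

Parametrize $\Gamma$ by $\lambda(s)$, $0\le s\le1$, and set
$$a=f-\lambda(0),\qquad\ell_s=\int_0^s\frac{\lambda'(t)}{\lambda(t)-f}\,dt\in L^\infty.$$
Then $f-\lambda(s)=ae^{\ell_s}$ and $\ell_1=2\pi i\chi_E$. Thus $\im\ell_s$ is a path in $\Omega(a)$ from $0$ to $2\pi\chi_E$. By Lemma \ref{conv}, $t\chi_E\in\Omega(a)$ for $0\le t\le2\pi$. This is the hypothesis of Lemma \ref{red}, so \eqref{cen} holds. In particular $e=\tau(\chi_E)$ is an idempotent that commutes with $\tau(L^\infty)$.

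Suppose $e\ne1$. Then
$$\tau_0(g)=(1-e)\tau(g)=\tau((1-\chi_E)g)$$
is a Toeplitz map into $(1-e)\cB(1-e)$. The function $f_0=(1-\chi_E)f+c\chi_E$ has essential range outside $\overline G$. The element
$$\tau_0(f_0-\lambda)=(1-e)(\tau(f)-\lambda)$$
is invertible in $(1-e)\cB(1-e)$ for $\lambda\in\Gamma$. By Lemma \ref{max} it is invertible for $\lambda\in G$ as well. Hence
\begin{equation}\label{e0}
(1-e)\,e_\Gamma(\tau(f))=0.
\end{equation}

Suppose $e\ne0$. Then $\tau_1(g)=e\tau(g)$ is a Toeplitz map into $e\cB e$. The function $f_1=\chi_Ef+\lambda_*(1-\chi_E)$ has essential range in $G$, and $\tau_1(f_1)=e\tau(f)$. Apply Lemma \ref{max} on $G^*$ to $1-\zeta(f_1-\lambda_*)$. By \eqref{inv}, the spectrum of $e\tau(f)$ in $e\cB e$ lies in $G$. Hence
\begin{equation}\label{e1}
e\,e_\Gamma(\tau(f))=e.
\end{equation}
Equations \eqref{e0} and \eqref{e1} are trivial in the excluded cases. Adding them proves the theorem.
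\end{proof}

\noindent{\bf Proof of Theorem \ref{M2}.} Let $\tau(f)=T_f+\cI$. If some $\tau(f)$ has disconnected spectrum, Theorem \ref{R} gives an idempotent other than $0$ and $1$ that commutes with $\tau(L^\infty)$. This set generates $\cT/\cI$, so the idempotent is central.

Conversely, let $e\ne0,1$ be a central idempotent. By a theorem of Douglas and Rudin \cite{DR}, the functions $\bar uh$, with $u$ inner and $h\in H^\infty$, are norm dense in $L^\infty$. So there is a finite sum $A$ of finite products of Toeplitz operators with such symbols for which
$$\|e-(A+\cI)\|<\frac1{3c_p^2}.$$
Let $u$ be the product, with repetitions, of all the inner functions that occur in $A$. For each product in $A$, working from right to left gives
$$T_{\bar u}T_{f_1}\cdots T_{f_n}T_u=T_{\bar u}T_{f_1\cdots f_nu}=T_{f_1\cdots f_n}.$$
Thus $T_{\bar u}AT_u=T_f$ for some $f\in L^\infty$. Since $e$ is central, $\tau(\bar u)e\tau(u)=e$. It follows that $\|e-\tau(f)\|<1/3$. The two elements commute, so the Hausdorff distance between the spectrum of $\tau(f)$ and $\{0,1\}$ is less than $1/3$. This spectrum is therefore disconnected. $\Box$

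\medskip
Theorem \ref{R} and Schur's lemma also give the following.

\begin{cor}
Let $p=2$, and let $\pi$ be an irreducible $*$-representation of $\cT$. Then $\pi(T_f)$ has connected spectrum for every $f\in L^\infty$.
\end{cor}

\section{Idempotents and Local Condition}

Theorem \ref{R} reduces Theorem \ref{M} to deciding when $T_{\chi_E}$ is idempotent modulo $\cI_F$. We do this by testing on reproducing kernels.

For a bounded operator $A$ on $H^p$, put $\widetilde A(z)=\langle Ak_z,k_z\rangle$. By Lemma \ref{ID}(1),
$$\widetilde A(z)k_z=(I-T_{\phi_z}T_{\bar\phi_z})Ak_z.$$
Consequently
\begin{equation}\label{ber}
|\widetilde A(z)|\le(1+c_p)\frac{\|Ak_z\|_p}{\|k_z\|_p}\le(1+c_p)\|A\|.
\end{equation}
The next lemma is a variant of the kernel estimates in \cite{GuZ} and \cite[Section 4]{C}.

\begin{lem}\label{lim}
If $A\in\cI_F$ and $m\in\widehat F$, then $\lim_{z\to m}\widetilde A(z)=0$. In particular, $T_f\in\cI_F$ if and only if $f|_F=0$, and $\cI_F$ is proper.
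\end{lem}
\begin{proof}
By \eqref{ber} and linearity, we may take $A=T_{f_1}\cdots T_{f_n}$ with $f_j|_F=0$ for some $j$. Put $g_i=f_i\circ\phi_z$ and
$$x_z=T_{g_{j+1}}\cdots T_{g_n}1,\qquad y_z=T_{\bar g_{j-1}}\cdots T_{\bar g_1}1.$$
Since $P$ is bounded on $L^4$, these functions are bounded in $H^4$ uniformly in $z$. Lemma \ref{ID}(2) and H\"older's inequality give
$$|\widetilde A(z)|=|\langle g_jx_z,y_z\rangle|\le\|g_j\|_2\|x_z\|_4\|y_z\|_4.$$
Here $\|g_j\|_2^2$ is the Poisson integral of $|f_j|^2$ at $z$. As $z\to m$, it tends to $\int|f_j|^2d\mu_m=0$.

For the last statement, note that $\widetilde{T_f}=\hat f$ on $\DD$ and let $m$ range over $F$.
\end{proof}

\begin{lem}\label{chi}
Let $\chi$ be a characteristic function and $A=T_\chi-T_\chi^2$. Then
$$\widetilde A(z)=\tfrac12\,\hat\chi(z)\bigl(1-\hat\chi(z)\bigr).$$
If $A\in\cI_F$, then $\hat\chi$ takes only the values $0$ and $1$ on $\widehat F$.
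\end{lem}
\begin{proof}
Let $g=\chi\circ\phi_z$. Then $\|g\|_2^2=\int g=\hat\chi(z)$. Because $g$ is real,
$$\|Pg\|_2^2=\tfrac12\bigl(\hat\chi(z)+\hat\chi(z)^2\bigr).$$
Lemma \ref{ID}(2) gives $\widetilde A(z)=\int g-\|Pg\|_2^2$, which is the stated formula. The second claim follows from Lemma \ref{lim}, the continuity of $\hat\chi$ and the Corona Theorem.
\end{proof}

\section{Proof of the Main Theorem}

Throughout this section, $\tau(f)=T_f+\cI_F$.

\medskip
\noindent{\bf Proof of Theorem \ref{M}.} Conditions (2) and (3) are equivalent by \eqref{hull} and Shilov's theorem.

Sufficiency: Assume (3), and let $\Gamma$ be a contour that misses the spectrum of $\tau(f)$. By Theorem \ref{R}, $e_\Gamma(\tau(f))=\tau(\chi)$ for a characteristic function $\chi$. Hence $T_\chi-T_\chi^2\in\cI_F$. By Lemma \ref{chi}, the continuous function $\hat\chi$ is identically $0$ or identically $1$ on the connected set $\widehat F$. Since $F\subset\widehat F$, either $\chi$ or $1-\chi$ vanishes on $F$. Thus $e_\Gamma(\tau(f))$ is $0$ or $1$, and (1) follows.

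Necessity: Suppose $A_F$ contains an idempotent other than $0$ and $1$. By Tietze's theorem it equals $f|_F$ for some $f\in L^\infty$. The same theorem shows that $\|\tau(g)\|\le c_p\sup_F|g|$ for all $g\in L^\infty$. Choose $h_n\in H^\infty$ tending to $f$ uniformly on $F$. Then
$$\tau(f)^2=\lim\tau(h_n)^2=\lim\tau(h_n^2)=\tau(f).$$
By Lemma \ref{lim}, $\tau(f)$ is neither $0$ nor $1$. Its spectrum is $\{0,1\}$, so (1) fails.

It remains to check the four kinds of sets. Only standard arguments about uniform algebras are needed.

CASE 1: $F$ is the fiber over $\alpha\in\partial\DD$. Then $\widehat F$ consists of the points of $M(H^\infty)$ at which the coordinate function equals $\alpha$. By the Corona Theorem,
$$\widehat F=\bigcap_{r>0}\operatorname{clos}\{z\in\DD:|z-\alpha|<r\},$$
with closures taken in $M(H^\infty)$. A nested intersection of compact connected sets is connected, so (3) holds.

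CASE 2: $F=\{x\in X:x|_{QC}=\xi\}$ with $\xi\in M(QC)$. Let
$$r:M(H^\infty+C)\to M(QC)$$
be the restriction map. If $r(m)=\xi$, then $\int|g-\xi(g)|^2d\mu_m=0$ for all $g\in QC$, so $m\in\widehat F$. Conversely, if $m\in\widehat F$, then $m\notin\DD$ and $r(m)=\xi$. Thus $\widehat F=r^{-1}(\xi)$.

Suppose that disjoint open subsets $U_0,U_1$ of $M(H^\infty+C)$ cover $\widehat F$ and that both meet it. By compactness, $\xi$ has a closed neighborhood $N$ with $r^{-1}(N)\subset U_0\cup U_1$. Let $J$ be the closed ideal of $H^\infty+C$ generated by the $QC$ functions that vanish on $N$. Then $r^{-1}(N)$ is the maximal ideal space of $(H^\infty+C)/J$. Shilov's theorem gives $u\in H^\infty+C$ with
$$\hat u=j\quad\text{on }U_j\cap r^{-1}(N),\qquad j=0,1.$$
Take a real $g\in QC$ that equals $1$ at $\xi$ and vanishes off $N$. The function $gu\in H^\infty+C$ has a real Gelfand transform, so it is real and belongs to $QC$. Its transform is then constant on $r^{-1}(\xi)$. But it takes both values $0$ and $1$ there. This contradiction proves (3).

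CASE 3: $F$ is a maximal antisymmetric set for $H^\infty+C$. By Bishop's theorem \cite[Chapter II]{Gam}, the algebra $(H^\infty+C)|_F$ is closed, so it contains $A_F$. An idempotent is real valued, hence constant by antisymmetry. So (2) holds.

CASE 4: $F=\operatorname{supp}\mu_m$. Integration against $\mu_m$ is multiplicative on $A_F$. An idempotent $u\in A_F$ therefore has integral $0$ or $1$. Since $u$ is continuous and $0\le u\le1$, it is constant on $F$. Again (2) holds. $\Box$

\medskip
The same reasoning gives Theorem \ref{D} for all $p$.

\begin{cor}
For every $f\in L^\infty$, the essential spectrum of $T_f$ on $H^p$ is connected.
\end{cor}
\begin{proof}
Apply Theorem \ref{R} in the Calkin algebra of $H^p$. It is enough to show that a characteristic function $\chi$ is constant when $K=T_\chi-T_\chi^2$ is compact. As $|z|\to1$, the vectors $k_z/\|k_z\|_p$ tend weakly to $0$, so $\widetilde K(z)\to0$ by \eqref{ber}. By Lemma \ref{chi}, $\hat\chi$ omits the value $1/2$ on some annulus $r<|z|<1$. It therefore stays on one side of $1/2$ there. Taking radial limits shows that $\chi$ is constant.
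\end{proof}

\section{An Extension to Sequence Spaces}\label{sec}

Let $M^p$ be the set of $a\in L^\infty$ for which convolution with the Fourier coefficients $(a_n)$ is bounded on $\ell^p=\ell^p(\ZZ)$. Let $\ell^p_+$ and $\ell^p_-$ be the subspaces of sequences supported in $n\ge0$ and in $n\le0$. The bounded Toeplitz matrices on $\ell^p_+$ are the operators
$$T(a)=(a_{j-k})_{j,k\ge0},\qquad a\in M^p.$$

\begin{thm}\label{lp}
Let $1<p<\infty$ and $a\in M^p$. The spectrum and the essential spectrum of $T(a)$ on $\ell^p_+$ are connected.
\end{thm}

Outer functions need not belong to $M^p$, so Section 3 does not apply. We use Widom's differential equation \cite{W1}, interpreted in formal power series. A rank one identity then carries the information to each matrix entry of the inverse.

Let $1/p+1/q=1$. We use the following standard facts (see \cite[Chapter 2]{BS}). The space $M^p=M^q$ is a Banach algebra, continuously embedded in $L^\infty$. Its elements give all the operators on $\ell^p$ that commute with the bilateral shift. The Fej\'er means $\sigma_Na$ tend to $a$ strongly as operators on $\ell^p$ and on $\ell^q$.

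We regard sequences as formal Laurent series in $t$ and write convolution as multiplication. The truncations to $n\ge0$ and to $n\le0$ are $P_+$ and $P_-$. Convolution is a bounded bilinear map from $\ell^p\times\ell^q$ to $\ell^\infty$. For $x\in\ell^p$, $y\in\ell^q$ and $a\in M^p$, it follows that
\begin{equation}\label{ass}
(ax)y=x(ay)=\lim_{N\to\infty}(\sigma_Na)(xy)
\end{equation}
coefficientwise. In particular,
\begin{equation}\label{const}
(ax)y=x(ay)=ca\qquad\text{if }xy\text{ is a constant }c.
\end{equation}
The pairing $(xy)_0$ identifies the dual of $\ell^p_+$ with $\ell^q_-$. The adjoint of $T(a)$ is then $T(a)'y=P_-(ay)$.

The first lemma consists of the known $\ell^p$ versions of the Hartman--Wintner and Coburn theorems \cite[Chapter 2]{BS}. We include the short proof.

\begin{lem}\label{cob}
If $T(b)$ is Fredholm, then $1/b\in M^p$. If in addition its index is $0$, then $T(b)$ is invertible.
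\end{lem}
\begin{proof}
There are a constant $C$ and a compact $K$ with $\|x\|\le C\|T(b)x\|+\|Kx\|$ on $\ell^p_+$. Apply this to $t^nx$, where $x\in\ell^p$ is finitely supported, and let $n\to\infty$. We see that multiplication by $b$ is bounded below on $\ell^p$. The same argument for $T(b)'$, with $n\to-\infty$, shows that its adjoint is bounded below. So it is invertible. The inverse commutes with the shift, which gives $1/b\in M^p$.

If the index is $0$ and $T(b)$ is not invertible, take nonzero $x\in\ker T(b)$ and $y\in\ker T(b)'$. Then $(bx)y$ is supported in $n<0$, while $x(by)$ is supported in $n>0$. By \eqref{ass}, $x(by)=0$. This is impossible, since $x$ and $by$ are nonzero power series.
\end{proof}

When $T(b)$ is invertible, put
$$R=T(b)^{-1},\qquad x=R1,\qquad y=R'1,\qquad u=bx,\qquad v=by.$$
Then $x\in\ell^p_+$, $y\in\ell^q_-$, $u\in\ell^p_-$, $v\in\ell^q_+$, and $u_0=v_0=1$. By \eqref{ass}, $uy=xv$, and this sequence is supported both in $n\le0$ and in $n\ge0$. Hence
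\begin{equation}\label{c}
uy=xv=c,\qquad\text{where }c=x_0=y_0.
\end{equation}
Here $c\ne0$, because $x$ and $v$ are nonzero power series. The next lemma is the classical inversion formula for Toeplitz matrices.

\begin{lem}\label{ent}
The matrix entries of $R$ are
$$R_{jk}=c^{-1}\sum_{l=0}^{\min(j,k)}x_{j-l}\,y_{l-k}.$$
\end{lem}
\begin{proof}
Let $S=T(t)$ and $B=T(t^{-1})$. The ranges of $I-SB$ and of $T(b)S-ST(b)$ consist of constants. For $D=R-SRB$ we have
$$T(b)D=(I-SB)-\bigl(T(b)S-ST(b)\bigr)RB,$$
so every column of $D$ is a multiple of $x$. Row $0$ of $D$ equals row $0$ of $R$, which is $(y_{-k})_{k\ge0}$. Therefore $D_{jk}=c^{-1}x_jy_{-k}$. Summing along the diagonals gives the formula.
\end{proof}

\begin{lem}\label{ode}
Let $\Gamma$ be a contour with interior $G$, and let $\lambda\mapsto b_\lambda\in M^p$ be holomorphic near $\overline G$. Suppose $T(b_\lambda)$ is invertible for $\lambda\in\Gamma$. Put $\rho_\lambda=\dot b_\lambda/b_\lambda$, where the dot denotes $d/d\lambda$.
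\begin{enumerate}
\item The number $\frac1{2\pi i}\int_\Gamma(\rho_\lambda)_0\,d\lambda$ is an integer.
\item If $b_\lambda$ is invertible in $L^\infty$ for all $\lambda\in\overline G$, then $T(b_\lambda)$ is invertible for all $\lambda\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
On a connected neighborhood $U$ of $\Gamma$, the objects $R,x,y,u,v,c$ are defined and holomorphic in $\lambda$. By Lemma \ref{cob}, $\rho\in M^p$ there. Differentiating $u=bx$ gives $\dot u=\rho u+b\dot x$. Multiply by $y$ and use \eqref{ass}, \eqref{const} and \eqref{c} to get
$$\dot uy=c\rho+\dot xv.$$
Since $u_0=1$ for all $\lambda$, the left side is supported in $n<0$. The last term is supported in $n\ge0$. Thus $\dot xv=-cP_+\rho$. In the same way, $x\dot v=c\rho+u\dot y$ gives $u\dot y=-cP_-\rho$. Multiply these identities by $x$ and by $y$, as formal power series in $t$ and in $t^{-1}$ respectively. By \eqref{c},
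\begin{equation}\label{de}
\dot x=-x\,P_+\rho,\qquad\dot y=-y\,P_-\rho,\qquad\dot c=-c\,\rho_0,
\end{equation}
the last equation being the constant term of the first. So the number in (1) is minus the winding number of $c$ along $\Gamma$.

Under the hypothesis of (2), $\rho_\lambda$ is holomorphic as an $L^\infty$-valued function on a simply connected neighborhood $G_1$ of $\overline G$. We may assume $U\subset G_1$. Fix $\lambda_0\in\Gamma$, and let $\ell_\lambda$ be the primitive of $\rho_\lambda$ on $G_1$ that vanishes at $\lambda_0$. By \eqref{de}, for $\lambda\in U$,
$$x(\lambda)=x(\lambda_0)e^{-P_+\ell_\lambda},\qquad y(\lambda)=y(\lambda_0)e^{-P_-\ell_\lambda},\qquad c(\lambda)=c(\lambda_0)e^{-(\ell_\lambda)_0}.$$
The first two exponentials are formal power series. Each of their coefficients is an entire function of finitely many Fourier coefficients of $\ell_\lambda$. Hence $1/c$ and all coefficients of $x$ and $y$ extend holomorphically from $U$ to $G_1$. By Lemma \ref{ent}, so does every entry of $R$.

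Now define a holomorphic family of bounded operators on $\ell^p_+$ by
$$Q(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{R(\mu)}{\mu-\lambda}\,d\mu,\qquad\lambda\in G.$$
Cauchy's formula, applied to each entry, shows that $Q=R$ on $U\cap G$. The identities $Q(\lambda)T(b_\lambda)=T(b_\lambda)Q(\lambda)=I$ therefore hold on $U\cap G$, and hence on all of $G$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lp}.} Let $\Gamma$ be a contour, with interior $G$, that misses the essential spectrum of $T(a)$. The index of $T(a-\lambda)$ has a constant value $\kappa$ on $\Gamma$. Put $b_\lambda=t^\kappa(a-\lambda)$. Then $T(b_\lambda)$ equals $T(a-\lambda)T(t^\kappa)$ if $\kappa\ge0$, and $T(t^\kappa)T(a-\lambda)$ if $\kappa<0$. So $T(b_\lambda)$ is Fredholm exactly when $T(a-\lambda)$ is, and it has index $0$ on $\Gamma$. By Lemma \ref{cob}, it is invertible on $\Gamma$, and the essential range of $a$ misses $\Gamma$.

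Here $\rho_\lambda=1/(\lambda-a)$. The integer in Lemma \ref{ode}(1) is therefore the normalized measure of $\{a\in G\}$, and it must be $0$ or $1$.

CASE 1: The measure is $0$. Then the essential range of $a$ misses $\overline G$. By Lemma \ref{ode}(2), $T(b_\lambda)$ is invertible for all $\lambda$ inside $\Gamma$.

CASE 2: The measure is $1$. Then the essential range of $a$ lies in $G$. Apply Lemma \ref{ode}(2) on $G^*$ to the family $t^\kappa(1-\zeta(a-\lambda_*))$. By \eqref{inv}, $T(b_\lambda)$ is invertible for all $\lambda$ outside $\Gamma$.

In both cases the essential spectrum lies on one side of $\Gamma$, so it is connected. If $\Gamma$ misses the whole spectrum, then $\kappa=0$ and $T(b_\lambda)=T(a)-\lambda$. The same two cases then show that the spectrum lies on one side of $\Gamma$. Hence the spectrum is connected too. $\Box$

\begin{rem}
This argument uses the matrix entries of an actual inverse. It does not give a local theorem on $\ell^p$ for $p\ne2$.
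\end{rem}

\end{document}
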